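# The entropy cusp at a critical point: an exact law for information compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shannon entropy of the fluctuation spectrum dips at criticality in simulations of equilibrium models and in a driven cold atom cloud. We derive the asymptotic law of this dip. For a homogeneous field, the Fourier and principal-component entropies agree in large windows, and no basis compresses better. Under scaling hypotheses that do not assume equilibrium, their common limit has a cusp, which a nonzero order parameter enhances by a logarithm. We prove the hypotheses for the square-lattice Ising model. Its entropy therefore has a strict local minimum exactly at the critical coupling, and rises as $|t|^{1/4}$ on the disordered side and as $\frac74\,2^{7/8}\,t^{1/4}\log(1/t)$ on the ordered side. In an $L\times L$ window, either entropy locates the transition to within $O(1/L)$.

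*Introduction.*—Near a continuous phase transition, fluctuation power gathers in long-wavelength modes. Information theory measures this concentration without reference to a free energy: one normalizes the modal variances and takes their Shannon entropy. Fourier modes give the configurational entropy $S_{\rm C}$ [1], and principal components give $S_{\rm PCA}$. Both are defined far from equilibrium.

Gleiser and Sowinski found a critical minimum of $S_{\rm C}$ in Ginzburg–Landau simulations [2]. Giampaoli *et al.* observed a dip in both entropies at the turbulent transition of a rubidium cloud, and proposed that it is representation independent and universal [3]. Later simulations examined $S_{\rm C}$ [4] and $S_{\rm PCA}$ [5] in Ising models. Liu *et al.* proposed a finite-size scaling form for an uncentered version of $S_{\rm PCA}$, supported by the spherical model and by simulations [6]. To our knowledge, the dip has not been proved for any non-Gaussian model, and its shape has not been determined.

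In this Letter we prove that the two entropies agree for homogeneous fields (Proposition 1), and we derive their singularity from explicit scaling hypotheses (Theorem 1). We then establish these hypotheses for the planar Ising model, where the conclusion becomes unconditional (Theorem 2). Throughout, $\lesssim$ hides constants independent of the control parameter, position, wavevector and window size, and $c$ denotes a positive constant.

*Homogeneous fields near a critical point.*—Let $\Phi$ be a translation-invariant random field on $\mathbb Z^d$ with mean $m$, controlled by a parameter $t$ that vanishes at criticality. Write its covariance as

$$C_t(x)=\int_k P_t(k)\,e^{ik\cdot x}.$$

Integrals $\int_k$ run over $[-\pi,\pi]^d$, integrals $\int_q$ run over $\mathbb R^d$, and both include the factor $(2\pi)^{-d}$.

Let $t\to0$ from one side, with a length $\xi(t)\to\infty$. Fix $0<\kappa<d$ and put $\lambda=d-\kappa$; in the usual notation $\kappa=2-\eta$. The hypotheses are as follows.

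**(H1)** $\int_kP_0=1$, $P_0(k)\lesssim|k|^{-\kappa}$, and $|k|^\kappa P_0(k)\to b>0$ as $k\to0$.

**(H2)** For some $0\le\theta'<\lambda<\theta$,

$$|P_t(k)-P_0(k)|\lesssim|k|^{-\kappa}\min\{(\xi|k|)^{-\theta},(\xi|k|)^{-\theta'}\}.$$

**(H3)** $\xi^{-\kappa}P_t(q/\xi)\to g(q)$ for every $q\ne0$.

Hypothesis (H2) is a uniform version of the Fisher–Langer large-wavevector expansion [7]. The entropies do not depend on the amplitude of $\Phi$, so the hypotheses need hold for only one normalization of the field.

*Entropy in different representations.*—Observe the field in a cube of $M=L^d$ sites. For an orthonormal basis $\mathcal U=\{\mathcal U_i\}$, let $f_i$ be the fraction of the total variance carried by mode $i$, and let $S_{\mathcal U}=-\sum_if_i\log f_i$. With $h(a)=a\log a$ and $s=P_t/C_t(0)$, define the compression

$$D_t=\int_kh(s).\tag{1}$$

**Proposition 1.** *If $D_t<\infty$, then $\log M-D_t\le S_{\rm PCA}\le S_{\mathcal U}$ for every basis. As $L\to\infty$, both $S_{\rm C}$ and $S_{\rm PCA}$ equal $\log M-D_t+o(1)$.*

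This is a Szegő-type theorem, and we use Berezin's convexity argument [8].

*Proof.* We have $Mf_i=\int_k|\hat{\mathcal U}_i|^2s$, where $\int_k|\hat{\mathcal U}_i|^2=1$ and $\sum_i|\hat{\mathcal U}_i(k)|^2=M$. Jensen's inequality gives

$$\log M-S_{\mathcal U}=M^{-1}\sum_ih(Mf_i)\le D_t .$$

The $f_i$ are a doubly stochastic image of the normalized eigenvalues, so $S_{\rm PCA}\le S_{\mathcal U}$.

For the Fourier basis, let $Q_L(k)$ equal $Mf_i$ at the grid wavevector nearest to $k$. Then $\int_kQ_L=1$ and $\log M-S_{\rm C}=\int_kh(Q_L)$. The value $Q_L(k)$ is an average of $s$ against a Fejér kernel centered within $O(1/L)$ of $k$. Hence

$$|Q_L(k)-s(k)|\lesssim\int_{k'}W_L(k')\,|s(k+k')-s(k)|,\qquad W_L(k')=\prod_{j=1}^d\frac{L}{(1+L|k'_j|)^2}.\tag{2}$$

Thus $Q_L\to s$ in $L^1$. Since $h\ge-1/e$, Fatou's lemma gives $\liminf\int_kh(Q_L)\ge D_t$. ∎

So $D_t$ is the best asymptotic compression over all representations, and an entropy dip is a peak of $D_t$. The dip cannot appear in every basis: in the pixel basis the entropy is always $\log M$.

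*Entropy cusp at criticality.*—Put $g_0(q)=b|q|^{-\kappa}$, and let $w=1-\int_kP_t$ be the fluctuation power lost away from criticality. If $\langle\Phi^2\rangle=1$, then $w=m^2$. A Stieltjes function of $z>0$ is a nonnegative constant plus a positive mixture of terms $1/(z+a)$ with $a\ge0$.

**Theorem 1.** *Assume (H1)–(H3). The integrals*

$$\mu=\int_q(g_0-g),\qquad B=\int_q\big[h(g_0)-h(g)\big]\tag{3}$$

*converge absolutely, $w\xi^\lambda\to\mu$, and*

$$D_0-D_t=w\,(\kappa\log\xi-1-D_0)+B\,\xi^{-\lambda}+o(\xi^{-\lambda}).\tag{4}$$

*Hence $D_t<D_0$ for small $t$ in each of the following cases.*

*(a) If $\mu>0$, then $D_0-D_t\sim\kappa w\log\xi$.*

*(b) Suppose that $w=0$, that $C_t(x)\le C_0(x)$ for all $x$, and that $g$ is a bounded Stieltjes function of $|q|^2$. Then $B>0$ and $D_0-D_t\sim B\xi^{-\lambda}$.*

*Proof.* Whenever $0\le a,a'\lesssim1+|q|^{-d}$,

$$|h(a)-h(a')|\lesssim|a-a'|\big(1+\big|\log|q|\big|\big)+(3+|q|)^{-d-1}.\tag{5}$$

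To see this, integrate $|1+\log u|$ between $a$ and $a'$, splitting at $u_0=(3+|q|)^{-2d-2}$. The part below $u_0$ is at most $u_0\log(1/u_0)\le\sqrt{u_0}$. Above $u_0$ the integrand is $\lesssim1+|\log|q||$.

Take $a=\xi^{-\kappa}P_0(q/\xi)$ and $a'=\xi^{-\kappa}P_t(q/\xi)$, both extended by zero outside the rescaled zone. A change of variables gives $w=\xi^{-\lambda}\int_q(a-a')$ and

$$D_0-\int_kh(P_t)=\kappa w\log\xi+\xi^{-\lambda}\int_q\big[h(a)-h(a')\big].\tag{6}$$

By (H2), $|a-a'|\lesssim|q|^{-\kappa}\min\{|q|^{-\theta},|q|^{-\theta'}\}$. Since $\kappa+\theta'<d<\kappa+\theta$, this bound and (5) provide integrable majorants. Dominated convergence yields the limits (3). Equation (4) follows on expanding

$$D_t=(1-w)^{-1}\int_kh(P_t)-\log(1-w)$$

in $w$, because the omitted terms are $O(\xi^{-2\lambda}\log\xi)$. This also proves (a).

In case (b), $\mu=0$. Also $g\sim g_0$ at infinity by (H2), so $g$ is positive. We may therefore write

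$$B=\int_q\Big[g_0\log\frac{g_0}{g}-g_0+g\Big]-\int_q(g_0-g)\log\frac{g(0)}{g}.\tag{7}$$

The first integrand is nonnegative. Its integral is strictly positive because $g$ is bounded and $g_0$ is not.

The reciprocal of a nonzero Stieltjes function is a Bernstein function, and Bernstein functions are closed under composition [9]. Thus $\log[g(0)/g]$ is a Bernstein function of $|q|^2$. It vanishes at zero and grows logarithmically, so for some positive measure $\Pi$,

$$\log\frac{g(0)}{g(q)}=\int_0^\infty\big(1-e^{-\tau|q|^2}\big)\,\Pi(d\tau).$$

By Fubini's theorem and $\mu=0$, the last term of (7), including its sign, equals $\int\Pi(d\tau)\int_q(g_0-g)e^{-\tau|q|^2}$. With $\varepsilon(k)=\sum_j(2-2\cos k_j)$, dominated convergence gives

$$\int_q(g_0-g)e^{-\tau|q|^2}=\lim_{t\to0}\xi^\lambda\int_k(P_0-P_t)\,e^{-\tau\xi^2\varepsilon(k)}.$$

The integral on the right is the sum of $C_0-C_t\ge0$ against the lattice heat kernel, so it is nonnegative. Hence $B>0$. ∎

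For $\langle\Phi^2\rangle=1$ and $\xi\asymp|t|^{-\nu}$, case (a) reads

$$D_0-D_t\sim\gamma\,m^2\log(1/|t|),\qquad\gamma=(2-\eta)\nu,\tag{8}$$

with no adjustable amplitude. The condition $\theta>\lambda$ is sharp. The family $P_t=(1-\xi^{-\lambda})P_0$ satisfies the hypotheses with $\theta=\lambda$ and has $w>0$, yet its entropy is constant.

*The planar Ising transition.*—Consider spins $\sigma_x=\pm1$ on $\mathbb Z^2$, with nearest-neighbor coupling $K$, in the plus state. Set $t=K-K_c$, where $\sinh2K_c=1$, and $\xi=1/|t|$.

**Theorem 2.** *On both sides of $K_c$, (H1)–(H3) hold with $\kappa=7/4$, $\theta=1/3$ and $\theta'=0$. The critical compression $D_0$ is finite, and*

$$D_0-D_t=\begin{cases}B_{\rm dis}\,|t|^{1/4}+o(|t|^{1/4}),&t\uparrow0,\\[4pt]2^{7/8}t^{1/4}\Big[\tfrac74\log\tfrac1t-1-D_0\Big]+B_{\rm ord}\,t^{1/4}+o(t^{1/4}),&t\downarrow0.\end{cases}\tag{9}$$

*The constants are given by (3), and $B_{\rm dis}>0$.*

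*Let $S(t)$ denote either $S_{\rm C}$ or $S_{\rm PCA}$ in an $L\times L$ window, $L\ge2$. Then*

$$S(0)=2\log L-D_0+O(L^{-1/4}).\tag{10}$$

*Moreover, there are $t_0,A>0$, independent of $L$, such that $|t|\le t_0$ and $S(t)\le S(0)$ imply*

$$-\frac AL\le t\le\frac{A}{L\log^4L}.\tag{11}$$

Write $G_t(x)=\langle\sigma_0\sigma_x\rangle=C_t(x)+m^2$. We use the following exact results.

- For $t\le0$, $m=0$. For $t>0$, $m^2=(1-\sinh^{-4}2K)^{1/4}=2^{7/8}t^{1/4}[1+O(t)]$ [10].
- $G_t(x)$ is continuous in $t$, and the exponential decay rate of $C_t$ along an axis is $\asymp|t|$ [10].
- $G_0(x)\sim a_0|x|^{-1/4}$ with $a_0>0$. On each side of $K_c$, and for $y\neq0$, $\xi^{1/4}G_t(\lfloor\xi y\rfloor)$ converges to a function of $|y|$, the Painlevé III scaling function ([11]; [12, Theorem 1.1]).

These facts do not give (H2), which concerns all scales between the lattice spacing and $\xi$. The next two sections supply it.

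*Correlations below the correlation length.*—Let $\phi$ be the FK–Ising measure with $p=1-e^{-2K}$ and edge variables $\omega_e$, so that $G_t(x)=\phi(0\leftrightarrow x)$ [13]. Let $\Lambda_R=[-R,R]^2$, and let $\phi^1_R$ and $\phi^0_R$ be the wired and free measures on it.

Duminil-Copin and Manolescu show that the model behaves critically below a length $\ell\asymp\xi$ [14, Theorem 1.3]. We use the following estimates for small $|t|$. The first three hold for $2\le2r\le R\le\ell$.

**(R1)** $\phi^1_R(0\leftrightarrow\partial\Lambda_R)\lesssim R^{-1/8}$.

**(R2)** If $E$ depends only on edges in $\Lambda_r$, conditioning on the edges outside $\Lambda_R$ changes its probability by $\lesssim(r/R)\,\phi(E)$.

**(R3)** The probability that $\Lambda_R\setminus\Lambda_r$ is crossed by two clusters that are distinct within it (four alternating arms) is $\lesssim(r/R)^{1+c}$.

**(R4)** For $t<0$ and $R\ge2\ell$, $\phi(\Lambda_\ell\leftrightarrow\partial\Lambda_R)\lesssim e^{-cR/\ell}$. For $t>0$ the same holds for dual connections.

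Estimate (R1) is the critical one-arm bound [15] combined with stability [14, Theorem 1.4]. Estimates (R2) and (R3) follow from [14, Theorem 1.6(ii)–(v)], the stability and quasi-multiplicativity of arm probabilities [14], and the critical mixing rate $\asymp1/R$ [16]. Estimate (R4) follows from [14, Proposition 2.13]. In particular, (R1) gives $G_t(x)\lesssim\min(|x|,\xi)^{-1/4}$.

**Lemma 1.** *For $1\le|x|\le\xi$,*

$$|G_t(x)-G_0(x)|\lesssim|x|^{-1/4}\,(|x|/\xi)^{1/2}.\tag{12}$$

*Proof.* Put $n=|x|_\infty$. For $n\asymp\xi$ the claim follows from (R1), so we may assume $\ell\ge1000n$ at all couplings between $K_c$ and $K$. Away from $K_c$,

$$\frac{dG_t(x)}{dp}=\frac1{p(1-p)}\sum_e\Gamma_e,\qquad\Gamma_e={\rm Cov}(\mathbf 1_{0\leftrightarrow x},\omega_e).$$

This standard formula [13] passes to infinite volume by exponential mixing. Distances in the rest of the proof are in the maximum norm.

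*Step 1: one edge.* Let $V\ni0,x$ be a box or a union of two disjoint boxes. Let $Y$ be the conditional probability of $0\leftrightarrow x$ given the edges outside $V$. It depends only on the partition that those edges induce on $\partial V$. Let ${\rm osc}\,Y$ be its maximum minus its minimum over partitions. We claim that, if $\Lambda_r(e)$ is disjoint from $V$ and $2\le r\le\ell$,

$$|\Gamma_e|=|{\rm Cov}(Y,\omega_e)|\lesssim r^{-1}\,{\rm osc}\,Y.\tag{13}$$

Choose $J$ with $r/4<2^J\le r/2$. Let $Y_j$ be $Y$ evaluated after closing all edges of $\Lambda_{2^j}(e)$, and put $Y_{-1}=Y$. If at most one cluster crosses $\Lambda_r(e)\setminus\Lambda_{2^j}(e)$, the inner edges cannot alter the connections among the vertices of $\partial\Lambda_r(e)$. In that case $Y_{j-1}=Y_j$. Hence (R3) gives

$$\phi(|Y_{j-1}-Y_j|)\lesssim(2^j/r)^{1+c}\,{\rm osc}\,Y .$$

By (R2), a variable $Z$ determined outside $\Lambda_{2^j}(e)$ has $|{\rm Cov}(Z,\omega_e)|\lesssim2^{-j}\phi(|Z|)$. Apply this to the terms of

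$$Y=Y_J+\sum_{j=0}^J(Y_{j-1}-Y_j),$$

subtracting $\min Y$ from the first term and using the trivial bound for $j=0$. The total is $\lesssim\big[r^{-1}+\sum_j2^{-j}(2^j/r)^{1+c}\big]\,{\rm osc}\,Y$, which proves (13).

*Step 2: edges with $|e|\le400n$.* Let $d_e$ be the distance from $e$ to $\{0,x\}$. Take $r=\lfloor d_e/2000\rfloor$ and $V=\Lambda_r(0)\cup\Lambda_r(x)$. Each of the two points must connect to the boundary of its box, so (R1) gives $0\le Y\lesssim r^{-1/4}$. Thus $|\Gamma_e|\lesssim(1+d_e)^{-5/4}$, a bound that is trivial when $r<2$. These edges contribute $\lesssim n^{3/4}$.

*Step 3: the remaining edges.* Take $V=\Lambda_R$ with $R=\lfloor|e|/2\rfloor$, and $r=\min(\lfloor|e|/4\rfloor,\ell)$. Counting the boundary wiring as a connection, monotonicity gives

$${\rm osc}\,Y\le\Delta(R):=\phi^1_R(0\leftrightarrow x)-\phi^0_R(0\leftrightarrow x).$$

Suppose first that $R\le\ell$, and put $\rho=\lfloor\sqrt{nR}\rfloor$. Let $E_1$ be the event that $0\leftrightarrow x$ inside $\Lambda_\rho$. Let $E_2$ be the event that both points reach $\partial\Lambda_\rho$ but $E_1$ fails. Then $E_1\subset\{0\leftrightarrow x\}\subset E_1\cup E_2$.

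Both events require arms of length $n/4$ from $0$ and from $x$, and $E_2$ also requires two distinct crossings of $\Lambda_\rho\setminus\Lambda_{2n}$. By (R1), (R3) and the domain Markov property, $\phi(E_1)\lesssim n^{-1/4}$ and $\phi(E_2)\lesssim n^{-1/4}(n/\rho)$. Both events are determined in $\Lambda_\rho$, so (R2) gives

$$\Delta(R)\lesssim(\rho/R)\,\phi(E_1)+\phi(E_2)\lesssim n^{1/4}R^{-1/2}.$$

Now let $R>\ell$ and $t<0$. Couple the two measures monotonically, exploring the boundary cluster of the wired configuration outside $\Lambda_\ell$. If that cluster does not reach $\Lambda_\ell$, both configurations have free boundary conditions inside it and can be taken equal there. Hence

$$\Delta(R)\le\Delta(\ell)\,\phi^1_R(\Lambda_\ell\leftrightarrow\partial\Lambda_R).$$

Whatever happens in $\Lambda_{R/2}$, a dual circuit surrounds it within $\Lambda_R$ with conditional probability at least $c$, by the critical crossing bounds [15] and monotonicity in $p$. Inside the outermost such circuit the measure is dominated by $\phi$. The last factor is therefore $\lesssim\phi(\Lambda_\ell\leftrightarrow\partial\Lambda_{R/2})$ when $R\ge4\ell$. By (R4), for all $R>\ell$,

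$$\Delta(R)\lesssim n^{1/4}\ell^{-1/2}e^{-cR/\ell}.$$

For $t>0$ the same bound follows by exchanging primal with dual and wired with free.

By (13), the edges of this step contribute

$$\lesssim n^{1/4}\sum_{400n<|e|\le2\ell}|e|^{-3/2}+n^{1/4}\ell^{-3/2}\sum_{|e|>2\ell}e^{-c|e|/\ell}\lesssim n^{1/4}\ell^{1/2}.$$

Altogether $|dG_t(x)/dt|\lesssim n^{1/4}|t|^{-1/2}$. Integrating from $0$ to $t$ gives (12). ∎

*From correlations to the power spectrum.*—We next obtain smoothness from reflection positivity, extending the method of the gradient estimate of Aizenman and Duminil-Copin [17] to higher differences. Let $v$ be one of $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$, and write $\nabla_vC(x)=C(x+v)-C(x)$.

**Lemma 2.** *Uniformly for small $|t|$, including $t=0$,*

$$|C_t(x)|\lesssim(1+|x|)^{-1/4}e^{-c|x|/\xi}.\tag{14}$$

*For each fixed $j$, if $x\ne0$ and $x\cdot v\ge|x|/10$, then $|\nabla_v^jC_t(x)|\lesssim|x|^{-1/4-j}$.*

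*Proof.* The plus state is reflection positive in the line $x\cdot v=0$ and in its translate by $v/2$ [17]. On the associated Hilbert space, translation by $v$ is therefore a self-adjoint operator with $0\le T\le1$. For $\tilde\sigma_x=\sigma_x-m$, $x'\cdot v\ge0$ and $N\geq0$,

$$C_t(x'+Nv)=(\tilde\sigma_0,T^N\tilde\sigma_{x'}).$$

Take $v=(1,0)$. Then $C_t(N,0)=\int u^N\varrho(du)$ for a positive measure $\varrho$, and the exact decay rate confines its support to $[0,e^{-c/\xi}]$. The bound $N^{-1/4}$ for $N\le\xi$ thus extends to (14) along the axis. Cauchy–Schwarz gives $|C_t(N,y)|\le C_t(N,0)$, and lattice symmetry proves (14) everywhere.

For general $v$, write $x=x'+Nv$ with $x'\cdot v\in\{0,1\}$. We may assume $|x|$ is large, so that $N\asymp|x|$. With $i=\lfloor N/3\rfloor$,

$$|\nabla_v^jC_t(x)|\le\|T^i\tilde\sigma_0\|\,\|T^i\tilde\sigma_{x'}\|\sup_{0\le u\le1}u^{N-2i}(1-u)^j .$$

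Each squared norm is a covariance at distance at least $2i$, hence $\lesssim N^{-1/4}$. The supremum is $\lesssim N^{-j}$. ∎

Fix a smooth radial cutoff $\chi$, equal to $1$ for $|y|\le1/2$ and to $0$ for $|y|\ge1$. Put $\psi(y)=\chi(y/2)-\chi(y)$. Split $\psi$ into eight smooth pieces, each supported within an angle $\pi/8$ of an octant.

On each piece, Lemma 2 applies to both the axial and the diagonal vector bounding that octant. These two vectors generate $\mathbb Z^2$, so one of them satisfies $|e^{ik\cdot v}-1|\ge c|k|$. Summing by parts $j$ times along it gives

$$\Big|\sum_x\psi(x/R)\,C_t(x)\,e^{-ik\cdot x}\Big|\lesssim R^{7/4}(1+R|k|)^{-j}.\tag{15}$$

For bounded $R|k|$, this is just the sum of absolute values.

For $j\geq3$, the shells (15) have $L^1$ norm $\lesssim R^{-1/4}$. Hence

$$P^R_t(k)=\sum_x\chi(x/R)\,C_t(x)\,e^{-ik\cdot x}$$

converges in $L^1$ as $R$ is repeatedly doubled, and its limit is the spectral density, also at $t=0$. Summing the shells yields

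$$|P_t(k)-P_t^R(k)|\lesssim R^{7/4}(R|k|)^{-7}\qquad(R\ge1/|k|).\tag{16}$$

Choosing $R=1/|k|$, and repeating the argument with an extra factor $x$, gives

$$P_t(k)\lesssim|k|^{-7/4},\qquad|\nabla P_0(k)|\lesssim|k|^{-11/4}.\tag{17}$$

*Proof of Theorem 2.*—We verify the hypotheses, then fix the signs, and finally treat finite windows.

*(H1).* Take $R=N/|k|$ in (16). As $k\to0$, the Riemann sum $|k|^{7/4}P_0^R(k)$ tends to $a_0\int\chi(y/N)|y|^{-1/4}e^{-iy_1}d^2y$. The remainder is $O(N^{-21/4})$. Letting $N\to\infty$ gives

$$b=2^{7/4}\pi a_0\,\Gamma(7/8)/\Gamma(1/8)>0.$$

With (17), this proves (H1) and $D_0<\infty$.

*(H2).* For $\xi|k|\le1$, use (17). Otherwise take $R=|k|^{-1}(\xi|k|)^{2/27}\le\xi$, and write $C_t-C_0=(G_t-G_0)-m^2$. By Lemma 1, the first term contributes $\lesssim R^{7/4}(R/\xi)^{1/2}$ to $P^R_t-P^R_0$. By summation by parts, the constant contributes $\lesssim m^2R^2(R|k|)^{-7}$, where $m^2\lesssim R^{-1/4}$. Adding (16),

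$$|P_t(k)-P_0(k)|\lesssim|k|^{-7/4}\big[(\xi|k|)^{-1/3}+(\xi|k|)^{-7/18}\big].$$

Thus $\theta=1/3$, which exceeds $\lambda=1/4$.

*(H3).* The quantity $\xi^{-7/4}P_t(q/\xi)$ is a Riemann sum, dominated through (14). It converges to the Fourier transform $g$ of the connected scaling function. This $g$ is radial and bounded.

*Signs.* For $t>0$ we have $w=m^2$, and (4) gives the second line of (9). For $t<0$ we have $w=0$, and Griffiths' inequality gives $C_t\le C_0$. It remains to check the Stieltjes property.

Take $v=(1,0)$ and $X_n=\sum_{y=1}^n\sigma_{(0,y)}$. The sequence

$$\sum_yC_t(N,y)=\lim_{n\to\infty}n^{-1}(X_n,T^NX_n)$$

is a limit of moment sequences on $[0,1]$. It is therefore the moment sequence of a positive measure $\varrho'$, and

$$P_t(k_1,0)=\int\frac{1-u^2}{(1-u)^2+uz}\,\varrho'(du),\qquad z=2-2\cos k_1 .$$

So $\xi^{-7/4}P_t(q_1/\xi,0)$ is a Stieltjes function of $\xi^2z$, and $\xi^2z\to q_1^2$. A Stieltjes function has logarithmic slope in $[-1,0]$, so we may replace $\xi^2z$ by $q_1^2$ in the limit. The class is closed under pointwise limits [9]. Since $g$ is radial, it is a Stieltjes function of $|q|^2$. Theorem 1(b) now gives the first line of (9), with $B_{\rm dis}>0$.

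*Finite windows.* At $t=0$, $Q_L\le\sum_{|x|_\infty<L}C_0(x)\lesssim L^{7/4}$. Apply (5) and (6) with $\xi$ replaced by $L$, $P_t$ replaced by $Q_L$, and $w=0$. With $\Omega(k)=1+|\log(L|k|)|$, this gives

$$D_0-\int_kh(Q_L)\lesssim L^{-1/4}+\int_k|Q_L-P_0|\,\Omega .$$

Use the first bound of (17) for $|k|\le2|k'|$ and the second elsewhere. Since $\Omega(k)\le\Omega(k')\,(1+|\log(|k|/|k'|)|)$, we obtain

$$\int_k|P_0(k+k')-P_0(k)|\,\Omega(k)\lesssim|k'|^{1/4}\,\Omega(k').$$

The integral of the right side against $W_L$ is $\lesssim L^{-1/4}$. Equation (2) and Proposition 1 now give (10) for both entropies. They also give

$$S(t)-S(0)\ge D_0-D_t-O(L^{-1/4}).$$

Choose $t_0$ so that $D_0-D_t$ is at least half of its leading term in (9) for $|t|\le t_0$. Then $S(t)\le S(0)$ forces $|t|^{1/4}\lesssim L^{-1/4}$ for $t<0$, and $t^{1/4}\log(1/t)\lesssim L^{-1/4}$ for $t>0$. These inequalities imply (11). ∎

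*Beyond equilibrium.*—Only equal-time statistics enter these results. Consider the directed dynamics that flips $\sigma_x$ at rate $\exp[-2K\sigma_x(\sigma_{x+(1,0)}+\sigma_{x+(0,1)})]$. It violates detailed balance but leaves the Ising states stationary [18], so it obeys Theorem 2.

Theorem 1 also applies with no Hamiltonian given. In the noisy voter model on $\mathbb Z^3$ [19], each site copies a random neighbor at rate $1$ and is resampled uniformly at rate $t$. Stationarity gives

$$(1+t)\,C_t(x)=\tfrac16\sum_{|v|=1}C_t(x+v)\qquad(x\ne0).$$

After rescaling the field, $P_t=b/[\xi^{-2}+\varepsilon(k)]$, with $\xi^{-2}=6t$ and $b^{-1}=\int_k\varepsilon^{-1}$. The hypotheses hold with $\kappa=\theta=2$, $\lambda=1$ and $\theta'=0$, and $\mu=b/4\pi$. Hence $D_0-D_t\sim(b/2\pi)\,\xi^{-1}\log\xi$ as the noise vanishes.

*Conclusions.*—We have derived the asymptotic law (4) for information compression at criticality. For the planar Ising model we have proved that the entropy dip exists, that it sits exactly at $K_c$, and that it is asymptotically the same in the Fourier and principal-component representations. The power $\xi^{-\lambda}$ agrees with the scaling ansatz of Ref. [6]. What is new is the proof of the minimum, its logarithmic asymmetry, and the universal coefficient in (8).

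Equation (10) shows that the critical entropy drop saturates and that the coefficient of $\log L$ is exactly $2$. Simulations have reported a drop still growing at $L=128$ [4] and a fitted coefficient $1.771$ [6]. They use finite lattices rather than windows and center the data differently, so the comparison is qualitative, but corrections as slow as $L^{-1/4}$ could account for both findings.

The minimum proved here is local, and we have not compared $K_c$ with distant couplings. For the three-dimensional Ising model and for the atomic cloud of Ref. [3], (H1)–(H3) remain hypotheses. In that cloud, $S_{\rm C}$ and $S_{\rm PCA}$ follow opposite trends away from threshold. By Proposition 1, this difference must come from inhomogeneity, finite size or finite sampling.

**References**

[1] M. Gleiser and N. Stamatopoulos, Phys. Lett. B **713**, 304 (2012).

[2] M. Gleiser and D. Sowinski, arXiv:1501.06800; D. Sowinski and M. Gleiser, arXiv:1606.09641.

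[3] R. Giampaoli, J. L. Figueiredo, J. D. Rodrigues, J. A. Rodrigues, H. Terças, and J. T. Mendonça, arXiv:2211.01485.

[4] D. R. Sowinski, S. Kelty, and G. Ghoshal, arXiv:2503.02980.

[5] R. K. Panda, R. Verdel, A. Rodriguez, H. Sun, G. Bianconi, and M. Dalmonte, arXiv:2308.13636.

[6] T. Liu *et al.*, *Phase transition revealed by eigen microstate entropy*, arXiv:2512.23086.

[7] M. E. Fisher and J. S. Langer, Phys. Rev. Lett. **20**, 665 (1968).

[8] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958); F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972).

[9] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012), Chaps. 2, 3 and 7.

[10] C. N. Yang, Phys. Rev. **85**, 808 (1952); B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard University Press, 1973).

[11] T. T. Wu, B. M. McCoy, C. A. Tracy, and E. Barouch, Phys. Rev. B **13**, 316 (1976).

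[12] D. Chelkak, K. Izyurov, and R. Mahfouf, *Universality of spin correlations in the Ising model on isoradial graphs*, arXiv:2104.12858.

[13] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[14] H. Duminil-Copin and I. Manolescu, Forum Math. Pi **10**, e23 (2022), arXiv:2011.15090.

[15] H. Duminil-Copin, C. Hongler, and P. Nolin, Commun. Pure Appl. Math. **64**, 1165 (2011).

[16] C. Hongler and S. Smirnov, Acta Math. **211**, 191 (2013).

[17] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021).

[18] H. Künsch, Z. Wahrsch. verw. Gebiete **66**, 407 (1984); C. Godrèche and A. J. Bray, J. Stat. Mech. P12016 (2009).

[19] B. L. Granovsky and N. Madras, Stoch. Process. Appl. **55**, 23 (1995).
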